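\documentclass[12pt]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\into{\longrightarrow}

\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\td}{td}

\title[Full subsets]{Subsets of full outer measure having no rational distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E75, 28A05, 05C63, 14P10}


\begin{document}

\begin{abstract}
Komj\'{a}th asked whether every $X \subseteq \RR^n$ has a subset of the same outer measure in which no two points are at a rational distance. Kumar \cite{ku} proved that this is so when $n = 1$. We prove it in ZFC for every $n$, with a subset that also has no isosceles triangles (Theorem~1.3). More generally, we give a noncontainment characterization (Theorem~1.4) of those countably colorable $\sigma$-semialgebraic graphs in which every set of vertices has an independent subset of full outer measure. We also answer a second question of Komj\'{a}th by showing (Theorem~1.5) that every graph on a subset of $\RR^n$ having a countable coloring number has such an independent set. Each of these theorems holds for Baire category as well.
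\end{abstract}

\maketitle

{\bf \S1.\@ Introduction.} There are four parts to this introduction. Terminology about graphs and outer measure is fixed in \S1.1, and terminology about semialgebraic sets in \S1.2. Komj\'{a}th's two questions and the earlier work on them are described in \S1.3. Our answers are stated in \S1.4.

\smallskip

{\it 1.1.\@ Graphs and full subsets.} In a graph $G = (V,E)$, we regard $E$ as a symmetric and irreflexive subset of $V^2$. A set $Y \subseteq V$ is {\it independent} if $E \cap Y^2 = \varnothing$. We write $\chi(G) \leq \aleph_0$ if $V$ can be partitioned into countably many independent sets. We write $\col(G) \leq \aleph_0$, and say that $G$ has a {\it countable coloring number}, if $V$ has a well-ordering in which each vertex has only finitely many earlier neighbors. Coloring greedily along such a well-ordering shows that $\col(G) \leq \aleph_0$ implies $\chi(G) \leq \aleph_0$.

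Let $1 \leq n < \omega$. An ideal $\cI$ on $\RR^n$ will be called {\it standard} if it is either the ideal of meager sets or the ideal of null sets of a $\sigma$-finite Borel measure that vanishes on points. A set $Y \subseteq X \subseteq \RR^n$ is {\it $\cI$-full} in $X$ if, for every Borel set $B$,
$$
B \cap X \notin \cI \ \Longrightarrow \ B \cap Y \notin \cI .
$$
If $\cI$ is the null ideal of $\mu$, this implies that $\mu^*(Y) = \mu^*(X)$, where $\mu^*$ is outer measure. If $\cI$ is the meager ideal, the usual term is {\it everywhere nonmeager} in $X$. An $\cI$-full subset stays $\cI$-full when a member of $\cI$ is deleted from it. If $Y_i$ is $\cI$-full in $X_i$ for each $i < \omega$, then $\bigcup_i Y_i$ is $\cI$-full in $\bigcup_i X_i$.

\smallskip

{\it 1.2.\@ Semialgebraic sets.} Our usage follows Schmerl \cite{list}. For a subfield $F \subseteq \RR$, the {\it $F$-definable} sets are those that are first-order definable in the ordered field of reals with parameters from $F$. The $\RR$-definable sets are the {\it semialgebraic} ones, and zero sets of real polynomials are {\it algebraic}. A graph $(\RR^n,E)$ is {\it $\sigma$-semialgebraic} [or {\it $\sigma$-algebraic}] if $E$ is a countable union of semialgebraic [or algebraic] sets. For example, if $D$ is a countable set of positive reals, then the graph ${\bf X}_n(D)$, in which $x,y \in \RR^n$ are adjacent when $\|x-y\| \in D$, is $\sigma$-algebraic.

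For a finite tuple $a$ of reals, $\td(a/F)$ is the transcendence degree of $F(a)$ over $F$. Two tuples $a,b$ are {\it free over} $F$ if $\td(ab/F) = \td(a/F) + \td(b/F)$. A tuple of points of $\RR^n$ is identified with the tuple of all their coordinates.

\smallskip

{\it 1.3.\@ The questions and their background.} Komj\'{a}th \cite{k94} proved that $\RR^n$ is the union of countably many sets, none of which has two points at a rational distance. Hence every non-null $X \subseteq \RR^n$ has a non-null subset without rational distances. He asked \cite{k93} whether the subset can be made to have the same outer measure as $X$. Under the Continuum Hypothesis, an easy transfinite recursion does this, so the problem is to do it in ZFC.

Kumar \cite{ku} solved the problem for $n=1$, using the work of Gitik \& Shelah on forcing with $\sigma$-ideals. On the line, the rational distance graph has countable components, and this alone turned out to be enough.

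\bigskip

{\sc Theorem 1.1}: (Kumar \& Shelah \cite{ks}) {\em If $X \subseteq [0,1]$ and every component of the graph $(X,E)$ is countable, then there is an independent set having the same Lebesgue outer measure as $X$.}

\bigskip

For $n \geq 2$ the rational distance graph is connected. In the plane it still has a countable coloring number, and Komj\'{a}th asked (see \cite[Question~1.2]{note}) whether Theorem~1.1 extends to all graphs with that property. Thus there are two questions.

\bigskip

{\sc Question 1.2}: (Komj\'{a}th)

(a) {\em Does every $X \subseteq \RR^n$ have a subset of the same Lebesgue outer measure in which the distance between distinct points is always irrational?}

(b) {\em If $X \subseteq [0,1]$ and $(X,E)$ has a countable coloring number, is there an independent set of the same Lebesgue outer measure as $X$?}

\bigskip

As far as we know, (a) has been open for every $n \geq 2$. The best result toward (b), beyond Theorem~1.1, appears to be Kumar's theorem \cite{note} that its category analogue holds for graphs of {\it finite} coloring number. An affirmative answer to (b) does not by itself settle (a), since the rational distance graph has an uncountable coloring number when $n \geq 3$ (see \cite{k11}). The $\sigma$-semialgebraic graphs having countable coloring numbers were characterized by Schmerl \cite{list}.

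\smallskip

{\it 1.4.\@ Main results.} Both parts of Question~1.2 have affirmative answers in ZFC. Part (a) follows from the next theorem by letting $D$ be the set of positive rationals.

\bigskip

{\sc Theorem 1.3}: {\em Suppose that $X \subseteq \RR^n$ and that $D$ is a countable set of positive reals. Then there is $Y \subseteq X$ having the same Lebesgue outer measure as $X$ such that$:$

$(1)$ no two points of $Y$ are at a distance in $D;$

$(2)$ there are no distinct $x,y,z \in Y$ with $\|x-y\| = \|x-z\|$.

\noindent There is also a $Y \subseteq X$ satisfying $(1)$ and $(2)$ that is everywhere nonmeager in $X$.}

\bigskip

For other graphs and other measures, a complete bipartite subgraph with two large parts is an obvious obstruction. Among countably colorable $\sigma$-semialgebraic graphs it is the only one.

\bigskip

{\sc Theorem 1.4}: {\em Let $\cI$ be a standard ideal on $\RR^n$. If the graph $G = (\RR^n,E)$ is $\sigma$-algebraic, or if it is $\sigma$-semialgebraic and $\chi(G) \leq \aleph_0$, then the following are equivalent$:$

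$(1)$ every $X \subseteq \RR^n$ has an independent $\cI$-full subset$;$

$(2)$ $\RR^n$ has an independent $\cI$-full subset$;$

$(3)$ there are no semialgebraic $A,B \notin \cI$ such that $A \times B \subseteq E$.}

\bigskip

For Lebesgue measure and for category, (3) just says that $E$ has empty interior. So, for these two ideals, (1) holds for {\it every} $\sigma$-algebraic graph on $\RR^n$.

The third theorem, in which nothing is assumed to be definable, answers Question~1.2(b). It includes Theorem~1.1 and the theorem of \cite{note}.

\bigskip

{\sc Theorem 1.5}: {\em Let $\cI$ be a standard ideal on $\RR^n$. If $X \subseteq \RR^n$ and $G = (X,E)$ is a graph with $\col(G) \leq \aleph_0$, then $X$ has an independent $\cI$-full subset.}

\bigskip

In all three proofs we begin with a countable coloring and shrink each color class to a full subset so that different classes no longer interact. The geometric idea is taken from the proof of \cite[Lemma~3.2]{list}: the adjacencies of a point with points over a real-closed subfield are determined by the smallest variety over that subfield containing it. In \cite{list} this is applied along a chain of subfields. We apply it to countably many subfields that are algebraically independent of one another, one for each color. These subfields come from a $\Delta$-system theorem for outer measure (Theorem~2.1).

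Theorem~1.5 is proved in \S2, apart from one lemma that takes up \S3. Theorems~1.4 and 1.3 are then proved in \S4 and \S5.

\bigskip

{\bf \S2.\@ Proving Theorem 1.5 on countable coloring numbers.} By a {\it space} we mean a set $X$ with a complete finite measure $\mu$ whose measure algebra is separable. Thus, there is a countable family of measurable sets that is dense for the pseudometric $\mu(b \triangle d)$. Atoms are allowed, and so is the zero measure. A {\it positive} set is a measurable set of positive measure. For each $C \subseteq X$ we fix an {\it envelope} $e(C)$, which is a measurable superset of $C$ of measure $\mu^*(C)$. Every positive subset of $e(C)$ meets $C$ in a non-null set. We say that $Y \subseteq X$ is {\it full} if $\mu^*(Y) = \mu(X)$ or, equivalently, if $Y$ meets every positive set.

Every $C \subseteq X$ is itself a space: its measurable sets are the sets $b \cap C$ with $b$ measurable, and its measure is $\mu^*$. A full subset of a full subset is full. The disjoint sum of countably many spaces is a space, once the measures are rescaled to have a finite total. A subset of the sum is full iff its trace on each summand is full.

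In this section and the next, $K$ is a set with $|K| \leq 2^{\aleph_0}$, and $[K]^{<\omega}$ is the set of its finite subsets.

\bigskip

{\sc Theorem 2.1}: {\em Let $X_0,X_1,X_2,\ldots$ be disjoint spaces, and let $\Phi : \bigcup_i X_i \into [K]^{<\omega}$. Then there are a countable $R \subseteq K$ and full sets $Y_i \subseteq X_i$ such that $\Phi(x) \cap \Phi(y) \subseteq R$ whenever $x \in Y_i$, $y \in Y_j$ and $i \neq j$.}

\bigskip

Two lemmas are needed. The first produces the root $R$.

\bigskip

{\sc Lemma 2.2}: {\em Suppose that $X$ is a space, $\Phi : X \into [K]^{<\omega}$ and $J$ is a $\sigma$-ideal on $K$. Then there are $R \in J$ and a full $X' \subseteq X$ such that $\{x \in X' : (\Phi(x) \setminus R) \cap A \neq \varnothing\}$ is null for every $A \in J$.}

\bigskip

{\it Proof}. Let $W_k(R) = \{x \in X : |\Phi(x) \setminus R| < k\}$. This set increases with $R$, and $J$ is closed under countable unions, so some $R \in J$ maximizes $\mu^*(W_k(R))$ for all $k < \omega$ at once. Choose envelopes $\varnothing = e_0 \subseteq e_1 \subseteq \cdots$ of the sets $W_k(R)$. Their union is $X$, so
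$$
X' = \bigcup_{k<\omega} \big(W_{k+1}(R) \setminus e_k\big)
$$
is full. Let $A \in J$. If $x \in W_{k+1}(R) \setminus e_k$ and $\Phi(x) \setminus R$ meets $A$, then $x \in W_k(R \cup A) \setminus e_k$. This last set is null by the choice of $R$. \qed

\bigskip

Given a space $X$ and $\Phi : X \into [K]^{<\omega}$, let
$$
X[A] = \{x \in X : \Phi(x) \subseteq A\}
$$
for $A \subseteq K$. We say that $A$ is {\it removable} if $X[K \setminus A]$ is full.

\bigskip

{\sc Lemma 2.3}: {\em Suppose that $X$ is a space, $\Phi : X \into [K]^{<\omega}$ and $J$ is a proper $\sigma$-ideal on $K$ containing all singletons. Then there is a removable $A \subseteq K$ such that $A \notin J$.}

\bigskip

The strategy of removing a non-negligible set while leaving countably many given sets full goes back to Kumar \cite[Theorem~2.2]{ku}. We postpone the proof of Lemma~2.3 to \S3.

\bigskip

{\it Proof of Theorem~2.1}. Apply Lemma~2.2 to the sum of the $X_i$'s and the ideal of countable subsets of $K$. Call the resulting full subset $X$, and replace each $\Phi(x)$ with $\Phi(x) \setminus R$. Now $\{x \in X : c \in \Phi(x)\}$ is null for each $c \in K$. It suffices to find pairwise disjoint $K_0,K_1,\ldots \subseteq K$ such that each $X[K_i]$ is full, for then we can let $Y_i = X[K_i] \cap X_i$.

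Call a family $\cA$ of subsets of $K$ {\it good} if it is countable and the union of each finite subfamily is removable. The empty family is good, as is the union of a countable chain of good families.

\smallskip

{\sf Claim}: {\em If $\cA$ is good and $C \subseteq X$ is non-null, then there is a good $\cA' \supseteq \cA$ such that $C \cap X[\bigcup \cA']$ is non-null.}

\smallskip

Let $k$ be least such that, for some good $\cA' \supseteq \cA$, the set
$$
\textstyle C' = \{x \in C : |\Phi(x) \setminus \bigcup \cA'| = k\}
$$
is non-null. Suppose that $k > 0$. Choose $f(x) \in \Phi(x) \setminus \bigcup \cA'$ for each $x \in C'$, and let $J$ consist of those $A \subseteq K$ for which $f^{-1}(A)$ is null. This is a proper $\sigma$-ideal containing all singletons. Apply Lemma~2.3 to the sum of the spaces $X[K \setminus U]$, where $U$ ranges over the finite unions of members of $\cA'$, including $\varnothing$. We get $A \notin J$ such that each $X[K \setminus (U \cup A)]$ is full in $X[K \setminus U]$, and hence in $X$. So $\cA' \cup \{A\}$ is good. Since $f^{-1}(A)$ is non-null, this contradicts the minimality of $k$. The claim is proved.

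\smallskip

Let $\cA$ be good and let $U$ be a finite union of its members. Suppose that $X[(\bigcup \cA) \setminus U]$ misses some positive set $b$. Applying the claim to $C = b \cap X[K \setminus U]$, we extend $\cA$ so as to increase the outer measure of $X[(\bigcup \cA) \setminus U]$ strictly. Repeat this, taking unions at limit stages. There is no strictly increasing $\omega_1$-sequence of reals, so at a countable stage this set becomes full. It remains full under further extensions.

By handling countably many $U$'s in turn, we obtain a good $\cA$ such that $X[(\bigcup \cA) \setminus U]$ is full for {\it every} finite union $U$ of its members. Since outer measure is continuous on increasing sequences, we can now choose finite unions $\varnothing = U_0 \subseteq U_1 \subseteq \cdots$ such that
$$
\mu^*\big(X[U_{t+1} \setminus U_t]\big) > \mu(X) - 2^{-t}
$$
for all $t < \omega$. Partition $\omega$ into infinite sets $T_0,T_1,\ldots$, and let $K_i = \bigcup_{t \in T_i} (U_{t+1} \setminus U_t)$. These sets are as required. \qed

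\bigskip

{\sc Corollary 2.4}: {\em Let $\cI$ be a standard ideal on $\RR^n$, let $X_i \subseteq \RR^n$ for $i < \omega$, and let $\Phi : \bigcup_i X_i \into [K]^{<\omega}$. Then there are a countable $R \subseteq K$ and $\cI$-full sets $Y_i \subseteq X_i$ such that $\Phi(x) \cap \Phi(y) \subseteq R$ whenever $x \in Y_i$, $y \in Y_j$ and $i \neq j$.}

\bigskip

{\it Proof}. A $\sigma$-finite Borel measure has the same null sets as a finite one, whose completion makes $\RR^n$ a space. In this case, apply Theorem~2.1 to disjoint copies of the subspaces $X_i$.

For category, consider the pairs $\langle i,U \rangle$ for which $U$ is a rational open box and $X_i \cap U$ is nonmeager. Make $X_i \cap U$ a space by giving measure $0$ to its subsets that are meager in $\RR^n$, and measure $1$ to their relative complements. Its full subsets are exactly the nonmeager ones. Theorem~2.1, applied to disjoint copies of these spaces, gives $R$ and nonmeager sets $Y_{i,U} \subseteq X_i \cap U$. Let $Y_i = \bigcup_U Y_{i,U}$. Since Borel sets have the Baire property, $Y_i$ is $\cI$-full in $X_i$. \qed

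\bigskip

{\it Proof of Theorem~1.5}. Fix a well-ordering of $X$ showing that $\col(G) \leq \aleph_0$. Let $K = X$, and let $\Phi(x)$ consist of $x$ and its earlier neighbors. Partition $X$ into independent sets $X_0,X_1,\ldots$, and get $R$ and the $Y_i$'s from Corollary~2.4. Then $Y = (\bigcup_i Y_i) \setminus R$ is $\cI$-full in $X$. If $x,y \in Y$ were adjacent, with $y$ the earlier one, then they would be in different $Y_i$'s. We would then have $y \in \Phi(x) \cap \Phi(y) \subseteq R$, which is impossible. \qed

\bigskip

{\bf \S3.\@ Proving Lemma 2.3 on removable sets.} Besides classical theorems of Ulam and Maharam, we use the following result. See also \cite[Chapter~54]{fr}.

\bigskip

{\sc Theorem 3.1}: (Gitik \& Shelah \cite{gs1}, \cite{gs2}) {\em Let $S$ be a set.}

(a) {\em If $J$ is a proper $\sigma$-ideal on $S$ and the Boolean algebra $\cP(S)/J$ is atomless, then this algebra has no countable dense subset.}

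(b) {\em The measure algebra of an atomless probability measure defined on all subsets of $S$ is not separable.}

\bigskip

We also need a simple fact about spaces.

\begin{itemize}
\item[(S)] {\em If $b_\zeta$ is a positive set for each $\zeta$ in an uncountable index set, then there is a countably infinite set $E$ of indices such that $\bigcap_{\zeta \in E} b_\zeta$ is positive.}
\end{itemize}
Indeed, by separability there is a member $b$ of the family such that each ball around $b$ contains $b_\zeta$ for infinitely many $\zeta$. Choose distinct $\zeta_j$ with $\mu(b \triangle b_{\zeta_j}) < 2^{-j-2}\mu(b)$.

For the rest of this section, assume that $X$, $\Phi$, $K$ and $J$ form a counterexample to Lemma~2.3. This means:

\begin{itemize}
\item[(H)] {\em If $A \notin J$, then $\{x \in X : \Phi(x) \cap A \neq \varnothing\}$ contains a positive set.}
\end{itemize}
We make three normalizations.

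First, get $R$ and $X'$ from Lemma~2.2, replace $X$ with $X'$, and replace $\Phi(x)$ with $\Phi(x) \setminus R$. Then (H) still holds, as is seen by applying the original (H) to $A \setminus R$. We now also have:

\begin{itemize}
\item[(N)] {\em If $A \in J$, then $\{x \in X : \Phi(x) \cap A \neq \varnothing\}$ is null.}
\end{itemize}

Second, let $\kappa$ be the least cardinal such that some $K' \notin J$ is the union of $\kappa$ members of $J$. Then $\aleph_0 < \kappa \leq 2^{\aleph_0}$. Let $\pi : K' \into \kappa$ have all its fibers in $J$. Replace $K$ with $\kappa$, each $\Phi(x)$ with $\pi[\Phi(x) \cap K']$, and $J$ with $\{A \subseteq \kappa : \pi^{-1}(A) \in J\}$. Both (H) and (N) are preserved. Now $J$ is a proper ideal on $\kappa$ that contains all singletons and is $\kappa$-complete, that is, closed under unions of fewer than $\kappa$ sets. In particular, $\kappa$ is regular and its bounded subsets are in $J$.

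Third, replace $X$ with the sum of its subspaces $X_k = \{x : |\Phi(x)| = k\}$, for $k < \omega$. This preserves (H) and (N) and makes each $X_k$ measurable. For $x \in X_k$, enumerate $\Phi(x)$ as $f_0(x), \ldots, f_{k-1}(x)$. Thus $f_l$ has domain $\bigcup_{k>l} X_k$, and $f_l^{-1}(A)$ is null whenever $A \in J$.

There cannot be uncountably many disjoint subsets of $\kappa$ outside $J$, because (H) and (S) would then give an $x$ with $\Phi(x)$ infinite. By Ulam's theorem, $\kappa > \aleph_1$. Another consequence is the usual exhaustion principle:

\begin{itemize}
\item[(E)] {\em Every family of subsets of $\kappa$ has a countable subfamily whose union $U$ is such that $A \setminus U \in J$ for every $A$ in the family.}
\end{itemize}

\bigskip

{\sc Lemma 3.2}: {\em There is no nonzero, finite, countably additive measure on $\cP(\kappa)$ that vanishes on $J$.}

\bigskip

{\it Proof}. Suppose that $\lambda$ is one. It vanishes on points and $\kappa \leq 2^{\aleph_0}$, so it is atomless. After restricting and rescaling, we can assume that $\lambda$ is a probability measure with a homogeneous measure algebra. By Theorem~3.1(b) and Maharam's theorem, for each $0 < \varepsilon < 1$ there is a stochastically independent family $\langle A_\zeta : \zeta < \omega_1 \rangle$ with each $\lambda(A_\zeta) = 1 - \varepsilon$. By (E), there is a $\lambda$-null $U$ such that $A \setminus U \in J$ for every $\lambda$-null $A$. By deleting $U$ from each $A_\zeta$, we arrange that the intersection of any infinitely many $A_\zeta$'s is in $J$.

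If $W \subseteq X$ is full and $l < \omega$, then $W \setminus f_l^{-1}(A_\zeta)$ is full for some $\zeta$. Otherwise, there would be positive sets $b_\zeta$ with $b_\zeta \cap W \subseteq f_l^{-1}(A_\zeta)$. Then (S) and (N) would give a positive set meeting $W$ in a null set.

Thus we can choose full sets $X = W_0 \supseteq W_1 \supseteq \cdots$ and sets $B_l \subseteq \kappa$ such that $\lambda(B_l) = 1 - 2^{-l-2}$ and $W_{l+1} = W_l \setminus f_l^{-1}(B_l)$. Let $B = \bigcap_l B_l$. Then $\lambda(B) \geq 1/2$, so $B \notin J$. But $\Phi(x) \cap B = \varnothing$ for every $x$ in the full set $\bigcup_k (W_k \cap X_k)$, contrary to (H). \qed

\bigskip

The next lemma lets us look at one $f_l$ at a time, even though the sizes of the sets $\Phi(x)$ may be unbounded. It was suggested by the treatment of minimal dynamical systems by Balcar \& B{\l}aszczyk \cite{bb}.

Let $\cA$ be a countable algebra of subsets of $\kappa$. A set $Z \subseteq \kappa$ is {\it $\cA$-closed} if $\kappa \setminus Z$ is a union of members of $\cA$. An {\it $\cA$-pair} is a pair $\langle C,l \rangle$ such that
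$$
C = \{x \in X_k : f_j(x) \in A_j \mbox{ for all } j < k\}
$$
for some $k > l$ and some $A_0, \ldots, A_{k-1} \in \cA$. There are only countably many $\cA$-pairs.

\bigskip

{\sc Lemma 3.3}: {\em If $Z \notin J$ is $\cA$-closed, then there are an $\cA$-pair $\langle C,l \rangle$ and a positive $b \subseteq e(C)$ such that $f_l[C \cap b] \subseteq Z$.}

\bigskip

{\it Proof}. By (H), there are $k \geq 1$ and a positive $a \subseteq X_k$ such that $\Phi(x)$ meets $Z$ for every $x \in a$. Let $C_0 = X_k$. Suppose that $l < k$, that $\langle C_l,l \rangle$ is an $\cA$-pair and that $C_l \cap a$ is non-null. Let
$$
N = \{x \in C_l \cap a : f_l(x) \notin Z\}.
$$
If $N$ is null, we stop and take $C = C_l$ and $b = (a \setminus N) \cap e(C_l)$. If not, there is $A \in \cA$ disjoint from $Z$ such that $C_{l+1} = C_l \cap f_l^{-1}(A)$ meets $a$ in a non-null set. We must stop at some $l < k$, since a point $x \in C_k \cap a$ would have $\Phi(x) \cap Z = \varnothing$. \qed

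\bigskip

We now reach a contradiction in each of two cases.

\bigskip

{\it Case 1: There is $\cG \subseteq \omega^\omega$ such that $|\cG| < \kappa$ and every $z \in \omega^\omega$ agrees infinitely often with some member of $\cG$.}

\smallskip

For $l < k$ and any $C \subseteq X_k$, define an outer measure on $\kappa$ by
$$
\nu_{C,l}(A) = \mu^*\big(C \cap f_l^{-1}(A)\big).
$$
It vanishes on $J$. For each $\varepsilon > 0$, use (E) to fix $P = P(C,l,\varepsilon) \subseteq \kappa$ such that:
\begin{itemize}
\item $\kappa \setminus P$ is a countable union of sets $A$ with $\nu_{C,l}(A) < \varepsilon$;
\item if $\nu_{C,l}(A) < \varepsilon$, then $A \cap P \in J$.
\end{itemize}

\smallskip

{\sf Claim 1}: {\em If $C$ is non-null, then $P(C,l,2^{-n}) \notin J$ for some $n < \omega$.}

\smallskip

Suppose not, and let $\nu = \nu_{C,l}$. For each $n$ we can then partition $\kappa$ into sets $A_{n,t}$, for $t < \omega$, with $\nu(A_{n,t}) < 2^{-n}$. Let $z_\xi(n)$ be the $t$ for which $\xi \in A_{n,t}$. For $g \in \cG$, let $N_g$ be the set of $\xi$ such that $z_\xi$ agrees infinitely often with $g$. By the Borel--Cantelli lemma, $\nu(N_g) = 0$. By (E), there is $U$ such that $\nu(U) = 0$ and each $N_g \setminus U \in J$. The $N_g$'s cover $\kappa$ and $|\cG| < \kappa$, so $\kappa \setminus U \in J$. Hence $\mu^*(C) = \nu(\kappa) = 0$, a contradiction.

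\smallskip

Fix a countable dense family $\cD$ of measurable subsets of $X$. Call a countable algebra $\cA$ {\it adequate} if $P(C \cap d,l,2^{-n}) \in \cA$ whenever $\langle C,l \rangle$ is an $\cA$-pair, $d \in \cD$ and $n < \omega$. Each $\cA$-pair involves only finitely many members of $\cA$. Therefore, every countable family of subsets of $\kappa$ is contained in an adequate algebra, and the union of a countable chain of adequate algebras is adequate.

\smallskip

{\sf Claim 2}: {\em If $\cA$ is adequate and $Z \notin J$ is $\cA$-closed, then there is $P \in \cA \setminus J$ such that $P \setminus Z \in J$.}

\smallskip

Get $C$, $l$ and $b$ from Lemma~3.3. By Claim~1, there is $\varepsilon = 2^{-n-1}$ such that $P' = P(C \cap b,l,2\varepsilon) \notin J$. Choose $d \in \cD$ with $\mu(b \triangle d) < \varepsilon$, and let $P = P(C \cap d,l,\varepsilon) \in \cA$. The outer measures $\nu_{C \cap b,l}$ and $\nu_{C \cap d,l}$ differ everywhere by less than $\varepsilon$. So $\kappa \setminus P$ is a countable union of sets $A$ with $\nu_{C \cap b,l}(A) < 2\varepsilon$. It follows that $P' \setminus P \in J$, whence $P \notin J$. Also $\nu_{C \cap b,l}(\kappa \setminus Z) = 0$, so $\nu_{C \cap d,l}(\kappa \setminus Z) < \varepsilon$, whence $P \setminus Z \in J$.

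\smallskip

The next two claims adapt the reflection argument used in proving Theorem~3.1. In both, $T$ is a separable metrizable topological space.

\smallskip

{\sf Claim 3}: {\em If $S_\xi \subseteq T$ is closed for each $\xi < \kappa$, then
$$
T^* = \big\{t \in T : \{\xi : t \in S_\xi\} \notin J\big\}
$$
is covered by countably many of the $S_\xi$'s.}

\smallskip

Let $\cA$ be an adequate algebra containing $\{\xi : S_\xi \cap U = \varnothing\}$ for every $U$ in a countable base of $T$. Then each $Z_t = \{\xi : t \in S_\xi\}$ is $\cA$-closed. By Claim~2, $T^*$ is covered by the countably many sets $T_P = \{t : P \setminus Z_t \in J\}$, where $P \in \cA \setminus J$. Given such a $P$, let $Q$ be a countable dense subset of $T_P$. Some $\xi \in P$ belongs to $Z_t$ for all $t \in Q$. Then $Q \subseteq S_\xi$, so $T_P \subseteq S_\xi$.

\smallskip

{\sf Claim 4}: {\em Let $\cS$ be a nonempty family of closed subsets of $T$, and let $Y \subseteq T$ with $|Y| \leq \kappa$. There is a nonempty $\cS_0 \subseteq \cS$ with $|\cS_0| \leq \kappa$ such that, for each $S \in \cS$, the set $S \cap Y$ is covered by countably many members of $\cS_0$.}

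\smallskip

First suppose that $|Y| < \kappa$. If the claim fails, we can choose $S_\xi \in \cS$, for $\xi < \kappa$, such that for $\xi > 0$ the set $S_\xi \cap Y$ is not covered by countably many earlier $S_\eta$'s. By Claim~3, $T^*$ is covered by countably many $S_\eta$'s, all with $\eta$ below some $\gamma < \kappa$. By $\kappa$-completeness, there is $\xi > \gamma$ such that $S_\xi$ contains no point of $Y \setminus T^*$. Then $S_\xi \cap Y \subseteq T^*$, a contradiction.

In general, write $Y$ as an increasing union $\bigcup_{\xi<\kappa} Y_\xi$ with each $|Y_\xi| < \kappa$. Let $\cS_0$ be the union of the families just obtained for the $Y_\xi$'s. Given $S \in \cS$, choose $S_{\xi,n} \in \cS_0$ such that $S \cap Y_\xi \subseteq \bigcup_{n<\omega} S_{\xi,n}$. Each $t \in S \cap Y$ is in $Y_\xi$ for all large $\xi$, so there is $n$ for which $\{\xi : t \in S_{\xi,n}\} \notin J$. Applying Claim~3 to $\langle S_{\xi,n} : \xi < \kappa \rangle$ for each $n$ proves Claim~4.

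\smallskip

The algebra $\cP(\kappa)/J$ is atomless, since countably many sets separate the points of $\kappa$. By Theorem~3.1(a), we can recursively choose a continuous increasing chain $\langle \cA_\zeta : \zeta < \omega_1 \rangle$ of adequate algebras and sets $A_\zeta \in \cA_{\zeta+1} \setminus J$ such that $P \setminus A_\zeta \notin J$ for every $P \in \cA_\zeta \setminus J$.

If $E \subseteq \omega_1$ has order type $\omega$ and supremum $\delta$, then $\bigcap_{\zeta \in E} A_\zeta$ is $\cA_\delta$-closed. Every member of $\cA_\delta$ is in $\cA_\zeta$ for some $\zeta \in E$, so Claim~2 implies that $\bigcap_{\zeta \in E} A_\zeta \in J$. For $\alpha < \kappa$, let $y_\alpha = \{\zeta < \omega_1 : \alpha \in A_\zeta\}$. It follows that
\begin{equation}\tag{3.1}
\{\alpha : E \setminus y_\alpha \mbox{ is finite}\} \in J \quad \mbox{for each countably infinite } E \subseteq \omega_1 .
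\end{equation}
The sets $\bigcup_{\zeta \geq \delta} A_\zeta$ are not in $J$ and decrease with $\delta$. By (E) they are eventually constant modulo $J$. Since $\kappa > \aleph_1$, their intersection is not in $J$. That is,
\begin{equation}\tag{3.2}
\{\alpha : y_\alpha \mbox{ is uncountable}\} \notin J .
\end{equation}

For $\omega \leq \delta < \omega_1$ and $1 \leq k < \omega$, apply Claim~4 to $T = \cP(\delta)^k$ with its product topology. Take $Y = \{y_\alpha \cap \delta : \alpha < \kappa\}^k$, and let $\cS$ consist of the closed sets
$$
S_E = \{\langle w_0, \ldots, w_{k-1} \rangle \in T : E \subseteq w_0 \cup \cdots \cup w_{k-1}\},
$$
where $E \subseteq \delta$ is infinite. Collecting the results over all $\delta$ and $k$, we get countably infinite sets $E_\beta \subseteq \omega_1$, for $\beta < \kappa$, with the following property.

\begin{itemize}
\item[$(*)$] {\em For each countably infinite $E \subseteq \omega_1$ and each $k \geq 1$, there is $\gamma < \kappa$ such that any union $y_{\alpha_0} \cup \cdots \cup y_{\alpha_{k-1}}$ containing $E$ also contains $E_\beta$ for some $\beta < \gamma$.}
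\end{itemize}

Next we recursively define $\rho : \kappa \into \kappa$ so that each $y_{\rho(\xi)}$ is uncountable and
\begin{equation}\tag{3.3}
E_\beta \setminus \bigcup_{\eta \in u} y_{\rho(\eta)} \mbox{ is infinite whenever } \beta < \kappa \mbox{ and } u \subseteq [\beta,\kappa) \mbox{ is finite.}
\end{equation}
At stage $\xi$ there is one requirement for each $\beta \leq \xi$ and each finite $u \subseteq [\beta,\xi)$: the infinite set $E_\beta \setminus \bigcup_{\eta \in u} y_{\rho(\eta)}$ must stay infinite when $y_{\rho(\xi)}$ is removed. There are fewer than $\kappa$ requirements, and by (3.1) each excludes only a set of values that is in $J$. By (3.2), a suitable $\rho(\xi)$ exists.

Let $B_\zeta = \{\xi : \zeta \in y_{\rho(\xi)}\}$. For each $\delta < \omega_1$ we have $\kappa = \bigcup_{\zeta \geq \delta} B_\zeta$. Since $\kappa > \aleph_1$, uncountably many $B_\zeta$'s are not in $J$. By (H) and (S), there are a countably infinite $E \subseteq \omega_1$, some $k \geq 1$ and a positive $b \subseteq X_k$ such that $\Phi(x)$ meets $B_\zeta$ whenever $x \in b$ and $\zeta \in E$. Get $\gamma$ from $(*)$. By (N), there is $x \in b$ with $\Phi(x) \cap \gamma = \varnothing$. Then $\bigcup_{\xi \in \Phi(x)} y_{\rho(\xi)}$ contains $E$, so it contains some $E_\beta$ with $\beta < \gamma$. This contradicts (3.3) and finishes Case~1.

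\bigskip

{\it Case 2: Whenever $\cG \subseteq \omega^\omega$ and $|\cG| < \kappa$, there is $z \in \omega^\omega$ that agrees only finitely often with each member of $\cG$.}

\smallskip

No forcing is used in this case, but two ideas are borrowed from it. One is to extract a Cohen real from an unbounded real, as Shelah \cite{sh} did for Suslin ccc forcing. The other is to compose a Cohen real with the members of an unbounded family, as in Cicho\'{n} \& Pawlikowski \cite{cp}.

\smallskip

{\sf Claim 5}: {\em There are strictly increasing $d_\xi \in \omega^\omega$, for $\xi < \kappa$, such that if $A \notin J$, then $\{d_\xi(n) : \xi \in A\}$ is infinite for some $n$.}

\smallskip

Extend $\mu$ to a finitely additive measure $\bar\mu$ on $\cP(X)$. For $A \subseteq \kappa$, let
$$
m(A) = \sum_{k<\omega} \sum_{l<k} 2^{-k} \bar\mu\big(X_k \cap f_l^{-1}(A)\big).
$$
Then $m$ is finite and finitely additive. By (H) and (N), $m(A) = 0$ iff $A \in J$. Following Yosida \& Hewitt \cite{yh}, let $\lambda(A)$ be the infimum of $\sum_t m(A_t)$ over all partitions $\langle A_t : t < \omega \rangle$ of $A$. This $\lambda$ is countably subadditive and finitely additive, so it is a countably additive measure. Also $\lambda \leq m$. By Lemma~3.2, $\lambda(\kappa) = 0$.

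So, for each $n$, there is a partition $\langle A_{n,t} : t < \omega \rangle$ of $\kappa$ with $\sum_t m(A_{n,t}) < 2^{-n}$. Choose strictly increasing $d_\xi$ such that $d_\xi(n) \geq t$ when $\xi \in A_{n,t}$. If $\{d_\xi(n) : \xi \in A\}$ is finite, then $A$ is covered by finitely many $A_{n,t}$'s, so $m(A) < 2^{-n}$. If this holds for all $n$, then $A \in J$. This proves Claim~5.

\smallskip

Let $\cA$ be the algebra generated by the sets $\{\xi : d_\xi(n) = t\}$, for $n,t < \omega$. For an $\cA$-pair $\langle C,l \rangle$ and $\sigma \in \omega^{<\omega}$, let
$$
C^l_\sigma = \{x \in C : d_{f_l(x)} \mbox{ extends } \sigma\}, \qquad
L(C,l,\sigma) = \bigcap_{r<\omega} \bigcup_{t \geq r} e(C^l_{\sigma t}),
$$
where $\sigma t$ is $\sigma$ followed by $t$. List the countably many triples $\langle C,l,\sigma \rangle$. Partition $\omega$ into consecutive nonempty finite intervals $H_0,H_1,\ldots$, taking $H_s$ so long that
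$$
\mu\Big(L(C,l,\sigma) \setminus \bigcup_{t \in H_s} e(C^l_{\sigma t})\Big) < 2^{-s}
$$
for the first $s$ triples. Let $v : \omega \into \omega$ be constant on each $H_s$ and take each value on infinitely many of them. Then:

\begin{itemize}
\item[$(**)$] {\em If $b$ is measurable, $b \cap L(C,l,\sigma)$ is positive and $u < \omega$, then there are infinitely many $t$ such that $v(t) = u$ and $b \cap C^l_{\sigma t} \neq \varnothing$.}
\end{itemize}
Indeed, for all large $s$ there is $t \in H_s$ such that $b \cap e(C^l_{\sigma t})$ is positive.

For $\xi < \kappa$, define $c_\xi \in \omega^\omega$ by letting $c_\xi(j) = v(t)$, where $t$ is the least value of $d_\xi$ that is at least $j$.

\smallskip

{\sf Claim 6}: {\em Let $u < \omega$, and let $I_0,I_1,\ldots$ be pairwise disjoint, nonempty, finite subsets of $\omega$. Then $J$ contains the set
$$
Z = \{\xi : \mbox{for every } s \mbox{ there is } j \in I_s \mbox{ with } c_\xi(j) \neq u\}.
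$$}

Each value $c_\xi(j)$ is determined by $d_\xi(0), \ldots, d_\xi(j)$, so $Z$ is $\cA$-closed. Suppose that $Z \notin J$, and get $C$, $l$ and $b$ from Lemma~3.3.

We first show that $b \cap L(C,l,\sigma)$ is positive for some $\sigma$. If not, we can choose $t_\sigma < \omega$, for $\sigma \in \omega^{<\omega}$, so large that
$$
N = b \cap \bigcup_{\sigma} \bigcup_{t > t_\sigma} e(C^l_{\sigma t})
$$
has measure less than $\mu^*(C \cap b)$. Then $C' = (C \cap b) \setminus N$ is non-null, so $f_l[C'] \notin J$ by (N). But $d_\xi(n) \leq t_{d_\xi \upharpoonright n}$ for all $\xi \in f_l[C']$ and all $n$. By induction on $n$, each $\{d_\xi(n) : \xi \in f_l[C']\}$ is finite, contradicting Claim~5.

Fix such a $\sigma$, and choose $s$ such that $\min I_s$ exceeds every term of $\sigma$. By $(**)$, there are $t \geq \max I_s$ with $v(t) = u$ and a point $x \in b \cap C^l_{\sigma t}$. Let $\xi = f_l(x)$. Then $d_\xi$ extends $\sigma t$, so $c_\xi(j) = u$ for all $j \in I_s$. But $\xi \in f_l[C \cap b] \subseteq Z$. This contradiction proves Claim~6.

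\smallskip

By the hypothesis of Case~2, for each $\xi < \kappa$ there is $z_\xi \in \omega^\omega$ that agrees only finitely often with $c_\xi \circ d_\eta$ for every $\eta < \xi$. Let $\cA'$ be the algebra generated by $\cA$ and the sets $\{\xi : z_\xi(n) = u\}$, for $n,u < \omega$. For $\eta < \kappa$ and $r < \omega$, the set
$$
Z_{\eta,r} = \{\xi : z_\xi(n) \neq c_\xi(d_\eta(n)) \mbox{ for all } n \geq r\}
$$
is $\cA'$-closed. Every $\xi > \eta$ is in $\bigcup_r Z_{\eta,r}$, so for each $\eta$ some $Z_{\eta,r}$ is not in $J$. Apply Lemma~3.3 to that set.

There are only countably many choices for $r$, for an $\cA'$-pair $\langle C,l \rangle$ and for a rational $\varepsilon > 0$. Hence we can fix all of these, together with a set $A \notin J$, so that for every $\eta \in A$ there is a measurable $b_\eta \subseteq e(C)$ with
$$
\mu(b_\eta) \geq \varepsilon \quad \mbox{and} \quad f_l[C \cap b_\eta] \subseteq Z_{\eta,r}.
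$$
By Claim~5, $\{d_\eta(n) : \eta \in A\}$ is infinite for some $n$. The $d_\eta$'s are increasing, so we can take $n \geq r$. Choose $\eta_i \in A$, for $i < \omega$, such that the numbers $j_i = d_{\eta_i}(n)$ are distinct.

The set $b = \bigcap_p \bigcup_{i \geq p} b_{\eta_i}$ has measure at least $\varepsilon$. Partition $\omega$ into consecutive nonempty finite intervals $M_0,M_1,\ldots$ such that
$$
\mu\Big(b \setminus \bigcup_{i \in M_s} b_{\eta_i}\Big) < 2^{-s-2}\varepsilon .
$$
Then $b' = \bigcap_s \bigcup_{i \in M_s} b_{\eta_i}$ is a positive subset of $e(C)$, so $C \cap b'$ is non-null. By (N), $f_l[C \cap b'] \notin J$.

On the other hand, let $I_s = \{j_i : i \in M_s\}$ and consider any $\xi \in f_l[C \cap b']$. For each $s$ there is $i \in M_s$ with $\xi \in Z_{\eta_i,r}$, and then $c_\xi(j_i) \neq z_\xi(n)$. So $\xi$ is in the set of Claim~6 for $u = z_\xi(n)$. Taking the union over all $u < \omega$, we get that $f_l[C \cap b'] \in J$. This contradiction finishes Case~2 and the proof of Lemma~2.3. \qed

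\bigskip

{\bf \S4.\@ Proving Theorem 1.4 on $\sigma$-semialgebraic graphs.} We begin by applying Corollary~2.4 to a transcendence basis.

\bigskip

{\sc Theorem 4.1}: {\em Let $\cI$ be a standard ideal on $\RR^n$, let $F_0 \subseteq \RR$ be a countable field, and let $X_i \subseteq \RR^n$ for $i < \omega$. Then there are a countable real-closed field $F$ with $F_0 \subseteq F \subseteq \RR$ and $\cI$-full sets $Y_i \subseteq X_i$ such that, for each $i < \omega$$:$

$(1)$ if $a$ is a finite tuple from $Y_i$ and $b$ is a finite tuple from $\bigcup_{j \neq i} Y_j$, then $a,b$ are free over $F;$

$(2)$ $Y_i$ is disjoint from every $F$-definable set that is in $\cI$.}

\bigskip

{\it Proof}. Let $K$ be a transcendence basis for $\RR$ over $F_0$. For $x \in \RR^n$, choose a finite $\Phi(x) \subseteq K$ such that the coordinates of $x$ are algebraic over $F_0(\Phi(x))$. Get $R$ and the $Y_i$'s from Corollary~2.4, and let $F$ be the field of reals that are algebraic over $F_0(R)$.

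The sets $K_i = \bigcup\{\Phi(x) \setminus R : x \in Y_i\}$ are pairwise disjoint subsets of $K \setminus R$, which is algebraically independent over $F$. The coordinates of points of $Y_i$ are algebraic over $F(K_i)$. This gives (1). There are only countably many $F$-definable sets, so we get (2) by deleting one member of $\cI$ from each $Y_i$. \qed

\bigskip

The next lemma is a two-sided form of the step in the proof of \cite[Lemma~3.2]{list} that passes from a point to its smallest $F$-definable variety. In \cite{list}, one of the two tuples has all its coordinates in $F$.

\bigskip

{\sc Lemma 4.2}: {\em Suppose that $F \subseteq \RR$ is a real-closed field, that $a,b$ are free over $F$, and that $S$ is an $F$-definable set containing $\langle a,b \rangle$. Then there are $F$-definable sets $A$ and $B$ such that $\langle a,b \rangle \in A \times B \subseteq S$.}

\bigskip

{\it Proof}. We use two standard facts about dimension (see \cite{bcr}). An $F$-definable set containing a tuple $c$ has dimension at least $\td(c/F)$, with equality for the smallest algebraic set defined over $F$ that contains $c$. Also, if $N$ is a nonempty semialgebraic set, then $\dim(\overline{N} \setminus N) < \dim N$.

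Let $V$ and $W$ be the smallest algebraic sets defined over $F$ that contain $a$ and $b$, respectively. Let $N = (V \times W) \setminus S$. If $N$ is nonempty, then
$$
\dim(\overline{N} \setminus N) < \dim V + \dim W = \td(ab/F).
$$
So $\langle a,b \rangle$ is not in the $F$-definable set $\overline{N} \setminus N$. Nor is it in $N$. Hence, whether or not $N$ is empty, there are rational open boxes $U \ni a$ and $U' \ni b$ such that $U \times U'$ misses $N$. Let $A = V \cap U$ and $B = W \cap U'$. \qed

\bigskip

The following lemma is known. It comes from Schmerl's method in \cite{avoid}, and we include the short argument for completeness.

\bigskip

{\sc Lemma 4.3}: (after Schmerl \cite{avoid}) {\em If $G = (\RR^n,E)$ is a $\sigma$-algebraic graph, then $\chi(G) \leq \aleph_0$.}

\bigskip

{\it Proof}. Let $E$ be the union of the zero sets of polynomials $p_0,p_1,\ldots$ over a countable field $F \subseteq \RR$. Let $K$ be a transcendence basis for $\RR$ over $F$. Each $x \in \RR^n$ is algebraic over $F(t)$ for some strictly increasing tuple $t = \langle t_0, \ldots, t_{d-1} \rangle$ from $K$. By the implicit function theorem, $x = g(t)$ for an $F$-definable analytic function $g$ whose domain is a product of $d$ pairwise disjoint rational open intervals. Give $x$ the color $g$. Only countably many colors are used.

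Suppose that $x = g(t)$ and $y = g(s)$ have the same color and that $p_i(x,y) = 0$. Let $I = \{j < d : t_j = s_j\}$. Consider the function $p_i(g(u),g(w))$ on those pairs $u,w$ from the domain of $g$ for which $u_j = w_j$ whenever $j \in I$. It is an $F$-definable analytic function on an open box of dimension $2d - |I|$. It vanishes at a point whose coordinates are distinct members of $K$. Therefore it vanishes on an open set, and hence identically. Letting $u = w = t$ gives $p_i(x,x) = 0$, although $E$ is irreflexive. \qed

\bigskip

{\it Proof of Theorem~1.4}. By Lemma~4.3, $\chi(G) \leq \aleph_0$ under either hypothesis.

\noindent $(1) \Longrightarrow (2)$: Let $X = \RR^n$.

\noindent $(2) \Longrightarrow (3)$: An $\cI$-full subset of $\RR^n$ would meet both $A$ and $B$, so it would not be independent.

\noindent $(3) \Longrightarrow (1)$: Let $F_0$ be a countable field such that $E$ is a union of $F_0$-definable sets. Partition $X$ into independent sets $X_0,X_1,\ldots$, and get $F$ and the $Y_i$'s from Theorem~4.1. Then $Y = \bigcup_i Y_i$ is $\cI$-full in $X$. Suppose that $a,b \in Y$ are adjacent. They are in different $Y_i$'s, so they are free over $F$. By Lemma~4.2, there are $F$-definable $A \ni a$ and $B \ni b$ with $A \times B \subseteq E$. By Theorem~4.1(2), neither $A$ nor $B$ is in $\cI$, contradicting (3). So $Y$ is independent. \qed

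\bigskip

{\bf \S5.\@ Proving Theorem 1.3 on distances.} Question~1.2(a) is already answered by applying Theorem~1.4 to ${\bf X}_n(D)$. To exclude isosceles triangles too, we need the following theorem of Schmerl \cite{iso}: {\em $\RR^n$ can be partitioned into countably many sets, none of which contains distinct $x,y,z$ with $\|x-y\| = \|x-z\|$.}

\smallskip

{\it Proof of Theorem~1.3}. Let $\cI$ be either the Lebesgue null ideal or the meager ideal. By the theorem just quoted and Lemma~4.3, we can partition $X$ into sets $X_0,X_1,\ldots$, each of which satisfies (1) and (2). Apply Theorem~4.1 with $F_0 = \QQ(D)$, and let $Y = \bigcup_i Y_i$. Then $Y$ is $\cI$-full in $X$.

Every proper algebraic subset of $\RR^n$ is in $\cI$, so $\td(x/F) = n$ for each $x \in Y$. Consequently, if $x \in Y_i$ and $b$ is a finite tuple from $\bigcup_{j \neq i} Y_j$, then $\td(x/F(b)) = n$. Thus, $x$ is not a zero of any nonzero polynomial over $F(b)$.

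Suppose that some pair from $Y$ violates (1) or some triple from $Y$ violates (2). It is not contained in a single $Y_i$. Since it has at most three members, one of them, say $x$, is in a $Y_i$ containing none of the others. Let $b$ be the tuple of the others. After naming them suitably, we have that $x$ is a zero of one of the following polynomials in the $n$-tuple $w$ of variables:
$$
\|w-y\|^2 - r^2, \qquad \|w-y\|^2 - \|w-z\|^2, \qquad \|w-y\|^2 - \|z-y\|^2,
$$
where $r \in D$ and $y \neq z$. Each of these is a nonzero polynomial over $F(b)$, which is a contradiction. Hence $Y$ satisfies (1) and (2). \qed

\end{document}
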